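\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NT}{\widetilde N_*}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}\ }
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\title{Elliptic equations on cylinders without exponential solutions}
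\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a translation invariant, uniformly elliptic equation on a cylinder with
bounded base need not have any exponential solution. For $d\ge4$ we construct a scalar
operator $-\dv A\nabla$ on a ball in $\R^d$ whose Dirichlet spectrum is empty. Its complex
coefficients are bounded, strictly accretive, and smooth except at one boundary point. For
$d=3$ we obtain the same on a topological ball. On the half-cylinder over the ball the
$L^2$ Neumann problem is well-posed, and all its solutions decay faster than every
exponential. For real symmetric equations we find the critical size of the mixed
coefficients beyond which such decay can occur. The method is to write the base itself as
a cylinder, on which the operator factors through a translation invariant operator of
first order.
\end{abstract}

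\maketitle

\section{Introduction}

\noindent We consider scalar, uniformly elliptic equations
\begin{equation}\label{eq:cyl}
 \dv_{t,x}\bA(x)\nabla_{t,x}u=0\quad\text{in }\R^+\times\Omega,
 \qquad u=0\quad\text{on }\R^+\times\partial\Omega,
\end{equation}
where $\Omega\subseteq\R^d$ is a bounded domain and $\bA$ is bounded, measurable and
independent of $t$. Separation of variables leads to the \emph{exponential solutions}, or
modes, $e^{zt}\sum_{j=0}^k t^j\phi_j(x)$. For the block equation
\begin{equation}\label{eq:block}
 \partial_t^2u-Lu=0,\qquad L=-\dv A\nabla,
\end{equation}
they come from the root vectors of $L$ with Dirichlet conditions, an operator with compact
resolvent.

Two basic questions arise. \emph{Is there always an exponential solution?} For
\eqref{eq:block} this asks whether every coercive Dirichlet problem on a bounded domain has
an eigenvalue. \emph{Must a solution that decays faster than every exponential vanish, at
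least if $\bA$ is real and symmetric?} We answer both in the negative. Precise statements
are in Section~\ref{sec:main}.

The study of \eqref{eq:cyl} through its exponential solutions goes back to Lax~\cite{Lax}
and Agmon and Nirenberg~\cite{AN}, and the theory of root vectors to Keldysh, Browder and
Agmon, see \cite{Agmon,GK}. Versions for Lipschitz domains are surveyed by
Agranovich~\cite{Agr11,Agr15}. The general theorems rest on the Phragm\'en--Lindel\"of
principle and need a restriction on an angle. For $L$ they give completeness of the root
vectors if $|\arg(A\xi\cdot\bar\xi)|\le\omega<\pi/d$. This covers all $A$ when $d=2$, but
for larger angles in higher dimensions it does not produce a single eigenvalue.
Seeley~\cite{Seeley} and Agranovich and Markus~\cite{AM} found elliptic operators with
empty spectrum on the torus. Their principal symbols take all arguments, so these operators
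are not coercive. Faster than exponential decay on cylinders is known for equations whose
coefficients depend on $t$, see Krymskii, Logunov and Pagano~\cite{KLP}. We know of no
published example of either phenomenon for \eqref{eq:cyl}.

Our construction resembles the first-order approach of Auscher and Egert~\cite{AE}. They split
an elliptic problem on a cylinder into two pieces: a first-order operator that commutes
with axial translations and whose domain carries the lateral boundary condition, and an
accretive multiplier on which the solution operators depend holomorphically. We obtain a similar
splitting where no cylinder is visible, namely on the ball. In Sections~\ref{sec:coil}
and~\ref{sec:base} we give the ball coordinates $(s,y)\in\R\times\R^{d-1}_+$ in which the
axial lines are very tightly coiled, so that lengths shrink along them only like
$|s|^{-\alpha/2}$ with $\alpha<1$. This leaves room for a factor $\zeta^\alpha$ that
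compensates for the shrinking, is holomorphic in $s$ on a half-plane, and is still
accretive. In Section~\ref{sec:op} we find $A$ such that $L$ is unitarily equivalent to
\[
 \cD^*\zeta^\alpha\cD
\]
with $\cD$ of first order and independent of $s$. Real translations of the multiplier
preserve the spectrum and imaginary ones push it to infinity. Hence it is empty.

Several ingredients come from elsewhere. The last argument is the translation analyticity
known from Stark Hamiltonians and the complex Airy operator, see Avron and
Herbst~\cite{AH} and Herbst~\cite{Herbst}. Quasisymmetric maps of $\R^d$ that coil a line
into a snowflake, and their relation to Grushin metrics, are due to Wu~\cite{Wu} and Romney
and Vellis~\cite{RV}. Proposition~\ref{prop:F} is a smooth version of their maps. We prove
it because we need second derivatives and a reflection symmetry. The Jacobian is corrected
by Moser's method~\cite{Moser}, with a chain decomposition as in \cite{DRS}.

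In Section~\ref{sec:semigroup} the representation theorem of \cite{AE}, which rests on
their quadratic estimates, turns the absence of spectrum into decay of all solutions.
Section~\ref{sec:real} treats real symmetric equations.

Some questions remain open. Our coefficients are not continuous up to the singular boundary
point. We do not decide whether the Dirichlet spectrum can be empty on a Lipschitz domain
in $\R^3$. In the real symmetric example the base is an infinitely long coiled tube, and we
do not know whether it can be taken Lipschitz.

\section{Notation and basic assumptions}

\subsection{General notation}
We write $\xi\cdot\eta=\sum\xi_j\eta_j$ and $\br{x}=(1+|x|^2)^{1/2}$. The symbols
$\lesssim$ and $\simeq$ denote inequality and equivalence up to constants that do not
depend on the variables. Throughout, $\Omega\subseteq\R^d$ is a bounded domain and
$\cV=H^1_0(\Omega)$ is normed by $\|\nabla\cdot\|_2$.

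\subsection{Coefficients}
A measurable matrix function $A$ on $\Omega$ is \emph{elliptic} if it is bounded and
$\Re(A\xi\cdot\bar\xi)\gtrsim|\xi|^2$ for all complex $\xi$. It has \emph{angle at most
$\omega$} if moreover $|\arg(A\xi\cdot\bar\xi)|\le\omega$ for $\xi\ne0$. If $A$ has size
$d\times d$, then $L=-\dv A\nabla$ is the operator in $L^2(\Omega)$ associated with the
form $\int_\Omega A\nabla u\cdot\overline{\nabla v}$ on $\cV$.

For a real symmetric elliptic matrix $\bA$ of size $1+d$ we index the $t$-direction by
$\perp$ and the $x$-directions by $\parallel$. Its \emph{tilt} is the least
$\vartheta\in[0,\pi/2)$ such that almost everywhere
\[
 |\bA_{\perp\parallel}\xi|\le\sin\vartheta\;\bA_{\perp\perp}^{1/2}\,
 (\bA_{\parallel\parallel}\xi\cdot\bar\xi)^{1/2}\qquad(\xi\in\C^d).
\]
Block matrices have tilt zero.

\subsection{Weak solutions}
\begin{definition}
Let $I$ be an open interval. A \emph{solution} on $I\times\Omega$ is a function
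$u\in L^2_{\rm loc}(I;\cV)\cap W^{1,2}_{\rm loc}(I;L^2(\Omega))$ with
$\iint\bA\nabla_{t,x}u\cdot\overline{\nabla_{t,x}v}=0$ for all $v\in C_c^\infty(I;\cV)$.
An \emph{exponential solution} is a non-zero solution of the form
$e^{zt}\sum_{j=0}^kt^j\phi_j$ with $z\in\C$ and $\phi_j\in\cV$. A solution on
$\R^+\times\Omega$ \emph{decays rapidly} if
$\int_1^\infty e^{Nt}\|\nabla_{t,x}u(t)\|_2^2\,dt<\infty$ for every $N$.
\end{definition}

As in \cite{AE}, $\NT f(x)$ is the supremum over $t>0$ of the $L^2$-averages of $f$ on
$(t/2,2t)\times(B(x,t)\cap\Omega)$.

\section{Main results}\label{sec:main}

\noindent The first theorem concerns the base alone.

\begin{theorem}\label{thm:empty}
In each of the following cases there are a point $x_*\in\partial\Omega$ and an elliptic
matrix $A\in C^\infty(\overline\Omega\setminus\{x_*\})$ of angle at most $\omega$ such that
$L=-\dv A\nabla$ has empty spectrum.
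\begin{enumerate}
\item[(i)] $d\ge4$, $\frac{\pi}{d-1}<\omega<\frac\pi2$, and $\Omega$ is a ball.
\item[(ii)] $d\ge3$, $\frac\pi d<\omega<\frac\pi2$, and $\Omega$ is a suitable bounded
domain. Its closure is homeomorphic to a closed ball and its boundary is smooth away from
$x_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sec:proofempty}.
\end{proof}

\begin{remark}
The number $\pi/d$ cannot be lowered. On a bounded domain the singular values of $L^{-1}$
are $O(j^{-2/d})$, so for $\omega<\pi/d$ the root vectors are complete by
\cite[Thm.~V.6.1]{GK}.
\end{remark}

On the cylinder this gives a well-posed problem that has no modes.

\begin{theorem}\label{thm:cyl}
Let $\Omega$ and $A$ be as in Theorem~\ref{thm:empty}\textup{(i)}. Then \eqref{eq:block}
has no exponential solution. For each $\varphi\in L^2(\Omega)$ it has a unique solution on
$\R^+\times\Omega$ with $\NT(\nabla_{t,x}u)\in L^2(\Omega)$ and
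$\partial_tu|_{t=0}=\varphi$, and for every $N$ there is $C_N$ such that
\[
 \|\nabla_{t,x}u(t)\|_2\le C_Ne^{-Nt}\|\varphi\|_2\qquad(t>0).
\]
\end{theorem}

\begin{proof}
See Section~\ref{sec:semigroup}.
\end{proof}

For real symmetric block matrices the spectral theorem excludes rapid decay. The third
theorem says how far this extends when mixed derivatives are present.

\begin{theorem}\label{thm:real}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] If $\bA$ is real, symmetric and elliptic with tilt less than $\frac{\pi}{2d}$,
then every rapidly decaying solution of \eqref{eq:cyl} is zero.
\item[(ii)] For each $\vartheta\in(\frac\pi{2d},\frac\pi2)$ there are a bounded domain
$\Omega$ and a real symmetric elliptic $\bA\in C^\infty(\Omega)$ of tilt $\vartheta$ such
that \eqref{eq:cyl} has a non-zero solution with
$\|\nabla_{t,x}u(t)\|_2\lesssim e^{-ct^p}$ for some $c>0$ and $p>1$. On $\R^-\times\Omega$
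the exponential solutions of finite energy do not span a dense subspace of the solutions of
finite energy, normed by $\|\nabla_{t,x}\cdot\|_{L^2(\R^-\times\Omega)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sec:real}. Part (i) follows from the classical method of \cite{AN}, and
the new statement is (ii).
\end{proof}

\section{Coiled coordinates on $\R^d$}\label{sec:coil}

\noindent We write points of $\R^d$ as $(s,y)$ with $s\in\R$ and $y=(y_2,\dots,y_d)$, and
identify $y$ with $(0,y)$. The standard basis is $e_1,\dots,e_d$. Let $\cC=\{y_d>0\}$,
regarded as a cylinder with axial variable $s$. For $\kappa>1$ the Riemannian metric
\[
 |\xi|_\kappa^2=\br{y}^{2-2\kappa}\xi_1^2+\xi_2^2+\dots+\xi_d^2
\]
is complete, because $y$, and hence $s$, is bounded on a path of finite length.

\begin{proposition}\label{prop:F}
Let $n\in\{d-1,d\}$ with $n\ge3$. There are $\kappa\in(1,n)$, as close to $n$ as we wish,
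and a smooth diffeomorphism $F$ of $\R^d$ such that
\begin{gather}
 |DF\,\xi|\simeq|\xi|_\kappa,\qquad
 \big|\partial_\xi\log|\det DF|\big|\lesssim\br{y}^{-1}|\xi|_\kappa,\label{eq:F1}\\
 \br{F(s,y)}\simeq\br{y}+|s|^{1/\kappa}.\label{eq:F2}
\end{gather}
If $n=d-1$, then $F(\cC)=\cC$.
\end{proposition}

\begin{proof}
We use a small $\delta>0$ depending only on $d$, and a large even integer $m$. In Steps
1--4 the constants in $\lesssim$ and $O(\cdot)$ depend only on $d$.

\step{Step 1: A coil}
The grid $\{1,\dots,m\}^{n-1}$ in $\operatorname{span}(e_2,\dots,e_n)$ has a Hamiltonian
cycle, since $m$ is even and $n-1\ge2$. Round off all its corners in the same way and
translate it. This gives a smooth periodic curve $c_0$ of unit speed and period
$\ell\simeq m^{n-1}$, with $c_0(0)=0$, $|c_0|\le C_0m$, $|c_0''|\lesssim1$ and
\[
 |c_0(a)-c_0(b)|\gtrsim\min(1,|a-b|)\qquad(|a-b|\le\ell/2).
\]
Put
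\[
 \varrho=\frac1{4C_0m},\quad \Lambda=\sqrt{1+\ell^2},\quad M=\frac1{\delta\varrho},\quad
 P=\Lambda M,\quad \kappa=\frac{\log P}{\log M}.
\]
For small $\delta$ we have $\Lambda<M^{n-1}$, so $1<\kappa<n$. For fixed $\delta$ we have
$\kappa\to n$ as $m\to\infty$.

Let $c(s)=\varrho c_0(\ell s/\varrho)$ and $\Gamma(s)=se_1+c(s)$. Then $c$ has period
$\varrho$, $|c|\le1/4$, $|\Gamma'|=\Lambda$, and
\begin{equation}\label{eq:sep}
 |\Gamma(s)-\Gamma(s')|\gtrsim\min(\varrho,\Lambda|s-s'|).
\end{equation}
For $|s-s'|\le\varrho/2$ this comes from $c$, and otherwise from the first coordinate.

Let $R(s)$ be the rotation that takes $e_1$ to $\Gamma'(s)/\Lambda$ and fixes all vectors
orthogonal to both. It is a smooth function of the unit vector $\Gamma'/\Lambda$, which
stays in the hemisphere around $e_1$. Hence $|R'|\lesssim\Lambda/\varrho=\delta P$. Define
\[
 \Theta(s,y)=\Gamma(s)+R(s)y\qquad(|y|\le2/M),
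\]
and let $\widetilde D$ be the derivative with respect to $(\Lambda s,y)$. Then
\begin{equation}\label{eq:Theta}
 \widetilde D\Theta=R(s)+O(\delta).
\end{equation}
The map $\Theta$ is injective. Indeed, if $\Theta(s,y)=\Theta(s',y')$, then
$|\Gamma(s)-\Gamma(s')|\le4\delta\varrho$, and \eqref{eq:sep} gives $|s-s'|\lesssim1/P$. On
the segment between the two points $\widetilde D\Theta$ is therefore within $O(\delta)$ of
one fixed rotation, so the points coincide.

\step{Step 2: Extension of the coil}
The map $\Theta$ induces an embedding of the solid torus
$(\R/\varrho\Z)\times\{|y|\le2/M\}$ into $(\R/\varrho\Z)\times\{|y|<1/2\}$. It is isotopic
to the inclusion. To see this, define $\Theta_\theta$ like $\Theta$, using the curve
$se_1+\theta c(s)$ and its unit tangent, $0\le\theta\le1$. By compactness there is
$\beta_0\in(0,1)$ such that all maps $\Theta_\theta(s,\beta_0y)$ are embeddings. Now follow
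$\Theta_\theta(s,\beta y)$ while $(\theta,\beta)$ moves along the polygon
$(0,1),(0,\beta_0),(1,\beta_0),(1,1)$.

By the isotopy extension theorem \cite[Sec.~8.1]{Hirsch}, this isotopy is induced by a
compactly supported time-dependent vector field. Lifting its flow, we get a diffeomorphism
$\Phi$ of $\R^d$ that commutes with translation by $\varrho e_1$ and satisfies
\[
 \Phi=\Theta\ \text{ for }|y|\le2/M,\qquad \Phi=\mathrm{id}\ \text{ for }|y|\ge1/2 .
\]
If $n=d-1$, the isotopy commutes with the reflection $J:y_d\mapsto-y_d$. We then average
the vector field with its mirror image, so that $\Phi$ commutes with $J$.

\step{Step 3: A self-similar framed curve}
Let $R_0=R(0)$ and
\[
 Q(s)=\lim_{k\to\infty}R_0^{-k}R(P^{-k}s)R(P^{-k+1}s)\cdots R(P^{-1}s).
\]
Consecutive terms differ by at most $\|R'\|_\infty P^{-k-1}|s|$, so the limit exists. All
factors are orthogonal, and each differentiation of $R(P^{-j}s)$ gains $P^{-j}$. Thus $Q$
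is smooth with bounded derivatives, and
\[
 |Q'|\lesssim\delta,\qquad Q(s)R(s)=R_0Q(Ps).
\]
Next put
\[
 E(s)=\sum_{j\ge1}(\Lambda R_0)^{-j}(Q'c)(P^{-j}s),\qquad
 \gamma(s)=\int_0^s(Qe_1+E).
\]
The function $E$ has bounded derivatives, $|E|\lesssim\delta$, and
$E(s)+Q'(s)c(s)=\Lambda R_0E(Ps)$. Since $e_1+c'=\Lambda Re_1$, we obtain
$(\gamma+Qc)'(s)=\Lambda R_0\gamma'(Ps)$. Integrating from $0$ gives
$\gamma(s)+Q(s)c(s)=M^{-1}R_0\gamma(Ps)$. So the map $\Psi(s,y)=\gamma(s)+Q(s)y$ satisfies
\begin{gather}
 D\Psi=Q(s)+O(\delta)\qquad(|y|\le2),\label{eq:Psi}\\
 \Psi_1(s,y):=M^{-1}R_0\Psi(Ps,My)=\Psi(\Gamma(s))+Q(s)R(s)y.\label{eq:Psi1}
\end{gather}

\step{Step 4: Gluing two scales}
For $|y|\le2/M$, formulas \eqref{eq:Theta}--\eqref{eq:Psi1} give
\[
 \widetilde D\Psi_1=QR+O(\delta),\qquad \widetilde D(\Psi\circ\Theta)=QR+O(\delta),\qquad
 |\Psi\circ\Theta-\Psi_1|\lesssim\delta/M .
\]
Fix a radial $\chi\in C_c^\infty(\{|y|<2\})$ that equals $1$ for $|y|\le1$, and set
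\[
 G=\chi(My)\Psi_1+(1-\chi(My))\,\Psi\circ\Phi\qquad(|y|\le1).
\]
For $|y|\le2/M$ we get $\widetilde DG=QR+O(\delta)$. Elsewhere $G=\Psi\circ\Phi$, where
$\Phi$ preserves $\{|y|\le1\}$ and has periodic derivative. Hence, for $\delta$ small,
$DG$, $(DG)^{-1}$ and $D^2G$ are bounded, with bounds that may depend on $m$. Moreover
$G=\Psi_1$ for $|y|\le1/M$ and $G=\Psi$ for $|y|\ge1/2$.

\step{Step 5: Conclusion}
Let $U_0=\{|y|<1\}$ and $U_j=\{M^{j-1}/2<|y|<M^j\}$ for $j\ge1$. Define
\[
 F(s,y)=(MR_0^{-1})^jG(P^{-j}s,M^{-j}y)\qquad((s,y)\in U_j).
\]
The definitions agree on overlaps by \eqref{eq:Psi1}. On $U_j$ we have $M^j\simeq\br y$ and
$(M/P)^j\simeq\br y^{1-\kappa}$, which gives \eqref{eq:F1}. In particular the pull-back of
the Euclidean metric by the local diffeomorphism $F$ is complete. So $F$ is a covering of
$\R^d$, and hence a diffeomorphism.

As $F(0)=0$, the number $|F(s,y)|$ is comparable to the distance from $(s,y)$ to $0$ in the
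metric $|\cdot|_\kappa$. A path of length $l$ from $0$ stays in
$\{|y|\le l,\ |s|\le l\br l^{\kappa-1}\}$. Conversely, with $\rho=\br y+|s|^{1/\kappa}$ we
can move out to $|y|=\rho$, then along the axis, and then back, at total cost $O(\rho)$.
This proves \eqref{eq:F2}.

If $n=d-1$, all maps above commute with $J$. So $F$ maps the fixed hyperplane of $J$ onto
itself, and $DF(0)e_d=e_d$ shows that $F(\cC)=\cC$.
\end{proof}

\section{The base as a cylinder}\label{sec:base}

\noindent Fix $n$ as in Proposition~\ref{prop:F} and $\alpha\in(2/n,1)$. Choose $F$ with
$\kappa>2/\alpha$ and put $\eps=\alpha\kappa/2-1>0$. On $\overline\cC$ define
\[
 r=|y+e_d|,\qquad \zeta=r^\kappa+i\kappa s,\qquad h=|\zeta|^{-\alpha/2},\qquad
 g=r^{2-2\kappa}ds^2+dy^2 .
\]
We have $r\ge1$ and $r\simeq\br y$, so $g$ is equivalent to the previous metric. Its volume
is $d\mu=r^{1-\kappa}\,ds\,dy$, and
\begin{equation}\label{eq:slow}
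 |d\log r|_g+|d\log h|_g\lesssim r^{-1}.
\end{equation}

\begin{proposition}\label{prop:H}
There are a bounded domain $\Omega$, a point $x_*\in\partial\Omega$, a constant $c_*>0$ and
a smooth diffeomorphism $H:\overline\cC\to\overline\Omega\setminus\{x_*\}$ with
$H(\cC)=\Omega$ and
\[
 |DH\,\xi|\simeq h|\xi|_g,\qquad |\det DH|=c_*h^dr^{1-\kappa}.
\]
The set $\overline\Omega$ is homeomorphic to a closed ball. If $n=d-1$, then $\Omega$ is a
ball.
\end{proposition}

The equality for the Jacobian is what will keep a density out of the eigenvalue equation.

\begin{proof}
We first arrange everything except this equality.

\step{Step 1: Compactification}
The map $S(X)=\br X^{\eps-1}X$ is a diffeomorphism of $\R^d$ that preserves $\cC$, and
$|DS\,\xi|\simeq\br X^{\eps-1}|\xi|$. The point $q=S(F(-e_d))$ lies outside the closed set
$S(F(\overline\cC))$, so $|X-q|\simeq\br X$ on that set. Put
\[
 I(X)=\frac{X-q}{|X-q|^2},\qquad H_0=I\circ S\circ F,\qquad \Omega=H_0(\cC),\qquad x_*=0 .
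\]
Then $H_0$ extends to a homeomorphism from the one-point compactification of
$\overline\cC$ onto $\overline\Omega$. If $n=d-1$, then $\Omega=I(\cC)$ is a ball. By
\eqref{eq:F2} we have $\br F\simeq|\zeta|^{1/\kappa}$, whence
\[
 |DH_0\,\xi|\simeq\br F^{-1-\eps}|\xi|_g\simeq h|\xi|_g .
\]
Let $w_1=|\det DH_0|$ and $w_0=c_*h^dr^{1-\kappa}$. These functions are comparable and
$\int_\cC w_1=|\Omega|$, so we can choose $c_*$ such that $\int w_0=\int w_1$. On
$F(\overline\cC)$ the gradient of $\log|\det D(I\circ S)|$ is $O(\br X^{-1})$. Together
with \eqref{eq:F1} and \eqref{eq:slow} this gives
\begin{equation}\label{eq:w}
 |d\log w_0|_g+|d\log w_1|_g\lesssim r^{-1}.
\end{equation}

\step{Step 2: Tiles}
Decompose $\{y\in\R^{d-1}:y_d\ge0\}$ into the maximal closed dyadic cubes $K$ of side
$l\le(10d)^{-1}\min_Kr$. Then $l\simeq r$ on $K$. A \emph{tile} is a set
$T=[jl^\kappa,(j+1)l^\kappa]\times K$ with $j\in\Z$. Let $T^*$ be the intersection of its
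open concentric double with $\overline\cC$. The sets $T^*$ have bounded overlap.

We call $(s/l^\kappa,y/l)$ the \emph{normalized coordinates} on $T^*$. All $C^1$-norms
below are taken in these coordinates. By \eqref{eq:slow} and \eqref{eq:w}, the logarithms
of $r,h,w_0,w_1$ have uniformly bounded derivatives in them. In particular
\[
 m_T:=\int_Tw_0\simeq(hr)^d\quad\text{on }T^* .
\]
Take a partition of unity $\varphi_T\in C_c^\infty(T^*)$ on $\overline\cC$ with bounded
$C^1$-norms, and put $a_T=\int\varphi_T(w_0-w_1)$. Then $|a_T|\lesssim m_T$ and
$\sum_Ta_T=0$.

\step{Step 3: Transport between tiles}
We claim that there are numbers $b_{TT'}=-b_{T'T}$, indexed by pairs of touching tiles,
with
\begin{equation}\label{eq:b}
 \sum_{T'}b_{TT'}=a_T,\qquad |b_{TT'}|\lesssim m_T .
\end{equation}
Fix a tile $T_0$ containing the origin. For a tile $T$ with center $(s,y)$ let
$\rho=|\zeta(s,y)|^{1/\kappa}$, and consider the polygon with vertices
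\[
 (s,y),\quad(s,y+\rho e_d),\quad(0,\rho e_d),\quad(0,0).
\]
Among the tiles that it meets, choose a chain of distinct, successively touching tiles from
$T$ to $T_0$, and send the amount $a_T$ along it. Let $b$ record the net amounts sent
between touching tiles. Then \eqref{eq:b}, including absolute convergence of all sums,
follows once we show
\begin{equation}\label{eq:shadow}
 \sum\{m_T:\text{ the polygon of $T$ meets }T'\}\lesssim m_{T'} .
\end{equation}
Let $s',r',h'$ be the values at the center of $T'$. Since $\kappa<d$,
\begin{equation}\label{eq:vol}
 \mu\{r\le a,\ |s-s_0|\le a^\kappa\}\lesssim a^d\qquad(a\ge1,\ s_0\in\R).
\end{equation}

On the first side of the polygon $r$ increases and stays below $2\rho$, so
$|\zeta|\simeq\rho^\kappa$. If this side meets $T'$, then on $T$ we have $r\lesssim r'$,
$|s-s'|\lesssim r'^\kappa$ and $h\simeq h'$. By \eqref{eq:vol} these tiles contribute
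$O((h'r')^d)$.

On the other two sides $|\zeta|\simeq r^\kappa$ and $r\lesssim\rho$. If one of them meets
$T'$, then $h'r'\simeq r'^{-\eps}$, and $|\zeta|\gtrsim r'^\kappa$ on $T$. By
\eqref{eq:vol} the integral of $w_0$ over $\{a\le|\zeta|^{1/\kappa}\le2a\}$ is
$O(a^{-d\eps})$. Summing over dyadic $a\gtrsim r'$ gives $O((h'r')^d)$ again. This proves
\eqref{eq:shadow}.

\step{Step 4: The divergence equation}
For touching tiles, $T^*\cap T'^*$ contains a cube of normalized side $\gtrsim1$. Take a
standard bump function $\psi_{TT'}=\psi_{T'T}$ of integral one on this cube, and put
\[
 f_T=\varphi_T(w_0-w_1)-\sum_{T'}b_{TT'}\psi_{TT'} .
\]
Then $\sum f_T=w_0-w_1$. Each $f_T\in C_c^\infty(T^*)$ has integral zero and $C^1$-norm
$\lesssim\sup_Tw_0$.

We solve $\dv Z_T=f_T$ one variable at a time. In normalized coordinates $x_1,\dots,x_d$
write $T^*=I_1\times\dots\times I_d$, and take bump functions $\eta_j(x_j)$ of integral one
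in the interior of $I_j$. Let $f^{(j)}=\eta_1\cdots\eta_j\int f_T\,dx_1\cdots dx_j$, so
that $f^{(0)}=f_T$ and $f^{(d)}=0$. The $j$-th component of $Z_T$ is
$\int_{\inf I_j}^{x_j}(f^{(j-1)}-f^{(j)})\,dx_j$. This field is smooth, compactly supported
in $T^*$, tangent to $\partial\cC$, and has $C^1$-norm $\lesssim\sup_Tw_0$. The divergence
is invariant under linear changes of coordinates, so $Z=\sum Z_T$ satisfies
$\dv Z=w_0-w_1$.

\step{Step 5: Moser's flow}
Let $w_\theta=(1-\theta)w_0+\theta w_1$ for $0\le\theta\le1$. The fields $Z/w_\theta$ are
tangent to $\partial\cC$ and have uniformly bounded $C^1$-norms. The metric
$\hat g=r^{-2}g$ is complete on $\overline\cC$. In normalized coordinates it is uniformly
equivalent to the Euclidean metric and has bounded derivatives. Hence both the fields and
the Lie derivatives of $\hat g$ along them are bounded with respect to $\hat g$.

The flow $Y_\theta$ of $Z/w_\theta$ therefore exists for $0\le\theta\le1$. It consists of
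diffeomorphisms of $\overline\cC$ that are bi-Lipschitz for $\hat g$ and move points by a
bounded $\hat g$-distance. By \eqref{eq:slow} they change $r$ and $h$ by bounded factors.
Since $\partial_\theta w_\theta+\dv Z=0$, the function
$(w_\theta\circ Y_\theta)\det DY_\theta$ does not depend on $\theta$ and equals $w_0$. So
$H=H_0\circ Y_1$ has the required properties.
\end{proof}

\section{First-order factorization and absence of spectrum}\label{sec:op}

\noindent We keep the notation of Section~\ref{sec:base}. In the variable $y$, let
$\partial_r$ be the radial derivative with center $-e_d$ and let $\nabla_\top$ be the part
of $\nabla_y$ tangent to the spheres $\{r=\text{const}\}$. Define
\[
 \cD v=\big(\partial_rv+ir^{\kappa-1}\partial_sv,\ \nabla_\top v\big).
\]
This operator commutes with translations in $s$. Since $\cD\zeta=0$, it also commutes with
multiplication by powers of $\zeta$, which we take in the principal branch.

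For a complex covector $\xi$ let $\xi_s$ and $\xi_r$ be its values on
$r^{\kappa-1}\partial_s$ and $\partial_r$, and let $\xi_\top$ be its spherical part. We
write $\cD\xi=(\xi_r+i\xi_s,\xi_\top)$. Then
\begin{equation}\label{eq:defect}
 |\xi|_g^2=|\xi_s|^2+|\xi_r|^2+|\xi_\top|^2=|\cD\xi|^2+2\Im(\xi_s\bar\xi_r).
\end{equation}

\subsection{A null Lagrangian}
The quantity $|\cD v|$ does not control the gradient pointwise. We make up for this with a
term whose integral vanishes.

\begin{lemma}\label{lem:null}
There are a smooth field $\mathfrak n$ of Hermitean forms on the complex covectors of
$\overline\cC$ and constants $c_1,C_1>0$ such that
\[
 |\mathfrak n(\xi,\xi)|\lesssim|\xi|_g^2,\qquad
 \mathfrak n(\xi,\xi)+C_1|\cD\xi|^2\ge c_1|\xi|_g^2,
\]
and $\int_\cC\mathfrak n(du,dv)\,h^{d-2}\,d\mu=0$ for all $u,v\in C_c^\infty(\cC)$.
\end{lemma}

\begin{proof}
The unit vector $(y+e_d)/r$ lies in the upper hemisphere of $S^{d-2}$. Its stereographic
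coordinates are $\pi_j=y_j/(r+y_d+1)$, $2\le j\le d-1$. Consider the closed real form
\[
 \Xi=\pm\,d(hr\pi_2)\wedge\dots\wedge d(hr\pi_{d-1}),
\]
and define $\mathfrak n$ by
$i\,\xi\wedge\bar\xi'\wedge\Xi=\mathfrak n(\xi,\xi')\,h^{d-2}\,\mathrm{vol}_g$. The
integral vanishes by Stokes' theorem. By \eqref{eq:slow} we have
$|d(hr\pi_j)|_g\lesssim h$, so $\mathfrak n$ is bounded.

On a set where $s$ and $r$ are constant, $hr$ is constant too. Stereographic projection is
conformal with factor in $[1/2,1]$ on the hemisphere. So the restriction of $\Xi$ to this
set is comparable in size to $h^{d-2}$ times the volume form. With the right choice of
sign,
\[
 \mathfrak n(\xi,\xi)=2\nu\Im(\xi_s\bar\xi_r)+O(|\xi|_g|\xi_\top|)
\]
for a positive function $\nu\simeq1$. The lower bound follows from \eqref{eq:defect},
$|\xi_\top|\le|\cD\xi|$ and Young's inequality.
\end{proof}

\subsection{The coefficients}
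For a function $u$ on $\Omega$ write $\tilde u=u\circ H$. By Proposition~\ref{prop:H},
\[
 Uu=c_*^{1/2}\zeta^{-\alpha d/4}\,\tilde u
\]
defines a unitary operator $U:L^2(\Omega)\to L^2(\cC,\mu)$. It maps $C_c^\infty(\Omega)$
onto $C_c^\infty(\cC)$.

\begin{proposition}\label{prop:A}
Let $\alpha\pi/2<\omega<\pi/2$. There is an elliptic matrix
$A\in C^\infty(\overline\Omega\setminus\{x_*\})$ of angle at most $\omega$ such that
\begin{equation}\label{eq:factor}
 \int_\Omega A\nabla u\cdot\overline{\nabla v}\,dx
 =\int_\cC\zeta^\alpha\,\cD Uu\cdot\overline{\cD Uv}\,d\mu
 \qquad(u,v\in C_c^\infty(\Omega)).
\end{equation}
\end{proposition}

\begin{proof}
For a small $\eta>0$ define $A$ by the pointwise identity
\[
 (A\nabla u\cdot\overline{\nabla v})\circ H
 =\zeta^\alpha\,\cD\tilde u\cdot\overline{\cD\tilde v}
 +\eta h^{-2}\,\mathfrak n(d\tilde u,d\tilde v).
\]
It is smooth away from $x_*$. It is bounded because $|\zeta^\alpha|=h^{-2}$ and
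$|d\tilde u|_g\simeq h\,|\nabla u|\circ H$. For $v=u$ and $\xi=d\tilde u$ the right-hand
side is $h^{-2}$ times
\[
 \big(e^{i\alpha\arg\zeta}-\eta C_1\big)|\cD\xi|^2
 +\eta\big(\mathfrak n(\xi,\xi)+C_1|\cD\xi|^2\big).
\]
As $|\arg\zeta|<\pi/2$, the first term lies in the sector $\{|\arg z|\le\omega\}\cup\{0\}$
if $\eta$ is small. The second is real and at least $\eta c_1|\xi|_g^2$. So $A$ is elliptic
of angle at most $\omega$.

Now integrate the defining identity against $c_*h^d\,d\mu$, the pull-back of Lebesgue
measure. The term with $\mathfrak n$ drops out by Lemma~\ref{lem:null}. The other one gives
\eqref{eq:factor}, because $\cD Uu=c_*^{1/2}\zeta^{-\alpha d/4}\cD\tilde u$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:empty}}\label{sec:proofempty}
Take $n=d-1$ in case (i) and $n=d$ in case (ii), and choose $2/n<\alpha<2\omega/\pi$. Let
$\Omega$ and $A$ be given by Propositions~\ref{prop:H} and~\ref{prop:A}. In case (i) any
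other ball is reached by a translation and a dilation.

\step{Step 1: A holomorphic family}
Let $\cW=U\cV$. Taking real parts in \eqref{eq:factor} and using
$\Re\zeta^\alpha\ge\cos(\alpha\pi/2)|\zeta|^\alpha$, we see that $\cW$ is the completion of
$C_c^\infty(\cC)$ for the norm
\[
 \|v\|_\cW^2=\int_\cC|\zeta|^\alpha|\cD v|^2\,d\mu .
\]
By Rellich's theorem on $\Omega$, it embeds compactly into $L^2(\cC,\mu)$. For $\Re z>-1$
set
\[
 \mathfrak a_z(v,v')=\int_\cC(\zeta+z)^\alpha\,\cD v\cdot\overline{\cD v'}\,d\mu
 \qquad(v,v'\in\cW).
\]
Since $\Re\zeta\ge1$, we have $\Re(\zeta+z)>0$, and $|\zeta+z|\simeq|\zeta|$ locally
uniformly in $z$. So these forms are bounded and coercive on $\cW$ and depend
holomorphically on $z$. By the Lax--Milgram lemma, the inverses $K_z$ of the associated
operators form a holomorphic family of compact operators on $L^2(\cC,\mu)$. By
\eqref{eq:factor}, $K_0=ULU^{-1}$ inverted, that is, $K_0=UL^{-1}U^{-1}$.

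\step{Step 2: Real translations}
For $\sigma\in\R$ let $\tau_\sigma v(s,y)=v(s+\sigma,y)$. This operator is unitary on
$L^2(\cC,\mu)$, is an isomorphism of $\cW$, and commutes with $\cD$. Hence
$\mathfrak a_{i\kappa\sigma}(\tau_\sigma v,\tau_\sigma v')=\mathfrak a_0(v,v')$. So $K_z$
is unitarily equivalent to $K_0$ for every $z\in i\R$.

\step{Step 3: Imaginary translations}
For real $z>0$,
\[
 \Re\mathfrak a_z(v,v)\ge\cos(\alpha\pi/2)\,
 \max\big(\|v\|_\cW^2,\ z^\alpha\|\cD v\|_{L^2(\mu)}^2\big).
\]
The infimum of the left-hand side over $\|v\|_{L^2(\mu)}=1$ tends to infinity with $z$.
Otherwise there would be unit vectors $v_j$ that are bounded in $\cW$ and satisfy
$\cD v_j\to0$ in $L^2(\mu)$. A weak limit $v\in\cW$ of a subsequence would be a unit vector
by compactness, and yet $\cD v=0$, that is, $\|v\|_\cW=0$. Consequently $\|K_z\|\to0$ as
$z\to+\infty$.

\step{Step 4: Conclusion}
Let $\lambda\in\C$. By Step 3, $1-\lambda K_z$ is invertible for large $z>0$. By the
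analytic Fredholm theorem \cite[Thm.~VI.14]{RS}, it is invertible for all $z$ outside a
discrete subset of $\{\Re z>-1\}$, and so for some $z\in i\R$. By Step 2, $1-\lambda K_0$
is invertible. Thus $\lambda$ belongs to the resolvent set of $L$. \qed

\section{Semigroup solutions}\label{sec:semigroup}

\noindent Let $\Omega$ be a ball and $A$ an elliptic matrix. Let $\nabla$ have domain
$\cV$, let $\dv=-\nabla^*$, and put
\[
 D=\begin{bmatrix}0&\dv\\-\nabla&0\end{bmatrix},\qquad
 B=\begin{bmatrix}1&0\\0&A\end{bmatrix},\qquad \cH=L^2(\Omega)\times\nabla\cV .
\]
We regard $DB$ as an operator in $\cH$. The next statement is the block case, with
Dirichlet conditions on the whole lateral boundary, of
\cite[Thms.~3.3 and~6.3, Prop.~5.5, Cor.~8.4, Lem.~9.1]{AE}.

\begin{proposition}[Auscher--Egert]\label{prop:AE}
There is a bounded projection of $\cH$ onto a subspace $\cH^+$, commuting with the
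resolvents of $DB$, such that the following hold.
\begin{enumerate}
\item[(i)] $-DB$ generates a bounded holomorphic semigroup on $\cH^+$.
\item[(ii)] The formula $\nabla_{t,x}u(t)=e^{-tDB}f$ gives a bijection between $f\in\cH^+$
and solutions $u$ of \eqref{eq:block} with $\NT(\nabla_{t,x}u)\in L^2(\Omega)$.
\item[(iii)] Taking the first component is an isomorphism $\cH^+\to L^2(\Omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
The leading coefficient $\phi_k\ne0$ of an exponential solution would satisfy
$L\phi_k=z^2\phi_k$, which is impossible. Existence and uniqueness for the Neumann problem
follow from Proposition~\ref{prop:AE}.

For $z\in\C$ the equation $(z-DB)(f,\nabla v)=(f',\nabla v')$ in $\cH$ is equivalent to
\[
 f=v'-zv,\qquad (L-z^2)v=f'-zv'.
\]
This system is uniquely solvable. So $DB$ has empty spectrum in $\cH$, and hence in
$\cH^+$. By the spectral mapping theorem for holomorphic semigroups
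\cite[Cor.~IV.3.12]{EN}, the operator $e^{-DB}$ on $\cH^+$ has spectral radius zero.
Therefore $\|e^{-tDB}\|_{\cH^+\to\cH^+}\le C_Ne^{-Nt}$ for every $N$, and the estimate
follows from (ii) and (iii).
\end{proof}

\section{Real symmetric equations}\label{sec:real}

\subsection{The proof of Theorem~\ref{thm:real}(i)}
Let $\vartheta<\pi/(2d)$ be the tilt. Choose $d<q<q'$ and $\vartheta<\vartheta'<\pi/(2q')$.
The equation reads $\cP(\partial_t)u=0$, where $\cP(z):\cV\to\cV^*$ is given by
\[
 \langle\cP(z)\phi,\psi\rangle
 =\int_\Omega\bA(z\phi,\nabla\phi)\cdot(-z\bar\psi,\nabla\bar\psi)\,dx .
\]

\step{Step 1: Bounds outside a double sector}
For $\phi\ne0$ we have $\langle\cP(z)\phi,\phi\rangle=c^2+2ibz-a^2z^2$. Here
$a^2=\int\bA_{\perp\perp}|\phi|^2$,
$c^2=\int\bA_{\parallel\parallel}\nabla\phi\cdot\nabla\bar\phi$, and $b$ is real with
$|b|\le ac\sin\vartheta$. Both roots have modulus $c/a$ and make an angle at most
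$\vartheta$ with the real axis. Hence
\begin{equation}\label{eq:ray}
 \|\phi\|_\cV\lesssim\|\cP(z)\phi\|_{\cV^*}
\end{equation}
whenever $z$ makes an angle at least $\vartheta'$ with the real axis.

\step{Step 2: Bounds on circles}
The embedding $\iota:\cV\to L^2(\Omega)$ is in the Schatten class $S_q$, by comparison with
a cube containing $\Omega$. So $\cP(0)^{-1}\cP(z)=1+zT_1+z^2T_2\iota$, where
$T_1:\cV\to\cV$ and $T_2:L^2\to\cV$ are in $S_q$. On $\cV\times L^2$,
\[
 T=\begin{bmatrix}T_1&T_2\\-\iota&0\end{bmatrix}\quad\text{satisfies}\quad
 (1+zT)\begin{bmatrix}\phi\\z\iota\phi\end{bmatrix}
 =\begin{bmatrix}\cP(0)^{-1}\cP(z)\phi\\0\end{bmatrix}.
\]
For any $T\in S_q$, Carleman's inequality and the minimum modulus theorem give arbitrarily
large circles about $0$ on which $\|(1+zT)^{-1}\|\le\exp(|z|^{q'})$, see
\cite[Sec.~XI.9]{DS}. On these circles \eqref{eq:ray} holds with the additional factor
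$\exp(|z|^{q'})$.

\step{Step 3: The Laplace transform}
Let $u$ decay rapidly and let $t_1>0$. Take a smooth $\chi$ that is $0$ for $t\le t_1/2$
and $1$ for $t\ge t_1$. The $\cV$-valued function
$\hat u(z)=\int e^{-z(t-t_1)}\chi(t)u(t)\,dt$ is entire. We have
$\cP(\partial_t)(\chi u)=g_0+\partial_tg_1$ with $g_0,g_1\in L^2(\R;\cV^*)$ supported in
$[t_1/2,t_1]$. So $\|\cP(z)\hat u(z)\|_{\cV^*}\lesssim1+|z|$ for $\Re z\le0$.

Steps 1 and 2, with the Phragm\'en--Lindel\"of theorem in the sector
$|\arg(-z)|<\vartheta'$, give $\|\hat u(z)\|_\cV\lesssim1+|z|$ for $\Re z\le0$. For
$\varphi\in C_c^\infty(t_1,\infty)$ and $N>0$, Fourier inversion yields
\[
 \int u\varphi\,dt=\frac1{2\pi i}\int_{\Re z=-N}\hat u(z)
 \Big(\int e^{z(t-t_1)}\varphi(t)\,dt\Big)dz .
\]
The right-hand side tends to $0$ as $N\to\infty$. So $u=0$ for $t>t_1$, and $t_1$ was
arbitrary. \qed

\subsection{The proof of Theorem~\ref{thm:real}(ii)}
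Fix $\vartheta\in(\frac\pi{2d},\frac\pi2)$ and put $\beta=\tan\vartheta$.

\step{Step 1: The base}
Choose $a\in(1/d,2\vartheta/\pi)$, with $a<1/2$ if $d\ge3$. There is a diffeomorphism $H$
from $(1,\infty)\times(0,1)^{d-1}$ onto a bounded domain $\Omega$ with
$|DH(s,y)\xi|\simeq s^{-a}|\xi|$. For $d\ge3$ we restrict the map of
Proposition~\ref{prop:H} with $n=d$ and $\alpha=2a$. For $d=2$ we take the spiral
\[
 H(s,y)=(\sqrt s+y)^{1-2a}e^{i\sqrt s}.
\]
It is injective because $0<y<1<2\pi$. In the polar frame its derivative is triangular, with
diagonal entries of size $\simeq s^{-a}$ and remaining entry $O(s^{-a})$.

We use $\sigma=s^{1-a}>1$ and $y$ as coordinates on $\Omega$, and put $b=a/(1-a)$ and
$k=b(d-1)/2$. The Euclidean metric is equivalent to $d\sigma^2+\sigma^{-2b}dy^2$, and
Lebesgue measure to $\sigma^{-2k}d\sigma\,dy$. Define $\bA$ by the identity of densities
\[
 \bA\nabla_{t,x}u\cdot\overline{\nabla_{t,x}u}\;dx
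 =\big(|\partial_tu|^2+|\partial_\sigma u-\beta\partial_tu|^2
 +\sigma^{2b}|\nabla_yu|^2\big)\sigma^{-2k}\,d\sigma\,dy .
\]
This matrix is real, symmetric, smooth, elliptic and independent of $t$. The sine of its
tilt is $\beta/\sqrt{1+\beta^2}=\sin\vartheta$. A direct computation shows that
\begin{equation}\label{eq:ansatz}
 u=\sigma^k\,v(t+1+\beta\sigma,\sigma)\prod_{j=2}^d\sin(\pi y_j)
\end{equation}
solves the differential equation if $v(\tau,\sigma)$ satisfies
\begin{equation}\label{eq:v}
 \partial_\tau^2v+\partial_\sigma^2v=W(\sigma)v,\qquad
 W(\sigma)=\pi^2(d-1)\sigma^{2b}+k(k+1)\sigma^{-2}.
\end{equation}

\step{Step 2: A Cauchy problem}
Since $a<2\vartheta/\pi$ and $1+b=1/(1-a)$, we can choose $p$ with
\[
 p>1+b,\qquad p(\pi/2-\vartheta)<\pi/2 .
\]
We solve \eqref{eq:v} with $v=0$ and $\partial_\sigma v=f(\tau):=e^{-\tau^p}$ at
$\sigma=1$. As is classical, the equation is hyperbolic in the imaginary $\tau$-direction.
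For $\Re\tau>0$ and $\sigma\ge1$ put
\begin{align*}
 v_0(\tau,\sigma)&=\frac12\int_{|\eta|<\sigma-1}f(\tau+i\eta)\,d\eta,\\
 v_{j+1}(\tau,\sigma)&=\frac12\int_1^\sigma\int_{|\eta|<\sigma-\sigma'}
 W(\sigma')\,v_j(\tau+i\eta,\sigma')\,d\eta\,d\sigma'.
\end{align*}
We have $W\le C^2\sigma^{2b}$ on $[1,\sigma]$, and induction gives
\[
 |v_j(\tau,\sigma)|\le\frac{(C\sigma^b)^{2j}\sigma^{2j+1}}{(2j+1)!}
 \max_{|\eta|\le\sigma}|f(\tau+i\eta)| .
\]
So $v=\sum v_j$ converges locally uniformly and is holomorphic in $\tau$. By d'Alembert's
formula it solves the Cauchy problem.

For real $\tau\ge\beta\sigma$ and $|\eta|\le\sigma$ we have
$|\arg(\tau+i\eta)|\le\pi/2-\vartheta$. Hence $|f(\tau+i\eta)|\le e^{-3c\tau^p}$ for some
$c>0$. As $p>1+b$,
\[
 |v(\tau,\sigma)|\le\sigma\exp(C\sigma^{1+b}-3c\tau^p)\lesssim e^{-2c\tau^p}.
\]
We apply the gradient estimate for Poisson's equation to \eqref{eq:v} on discs of a fixed
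radius, after odd reflection at $\sigma=1$. This gives $|\nabla v|\lesssim e^{-c\tau^p}$
for $\tau\ge1+\beta\sigma$.

Thus the function $u$ in \eqref{eq:ansatz} and its gradient are bounded by
$e^{-ct^p}e^{-c\beta^p\sigma^p}$ times a constant and a power of $\sigma$. Moreover $u$
vanishes for $\sigma=1$ and for $y\in\partial(0,1)^{d-1}$. Cutting off at large $\sigma$
shows that $u(t)\in\cV$. So $u$ is a solution with
$\|\nabla_{t,x}u(t)\|_2\lesssim e^{-ct^p}$. Since $f$ has no zeros, $u(t)\ne0$ for every
$t>0$.

\step{Step 3: Incompleteness}
By translation we may work on $(-\infty,3)\times\Omega$. Let $\chi(t)$ be smooth, equal to
$0$ for $t\le1$ and to $1$ for $t\ge2$. On solutions $w$ of finite energy consider the
continuous linear functional
\[
 \ell(w)=\iint\chi'\,\big(u\,(\bA\nabla_{t,x}w)_\perp-w\,(\bA\nabla_{t,x}u)_\perp\big)\,dx\,dt .
\]
Suppose $w$ is defined on all of $\R\times\Omega$, takes values in $\cV$, and has local
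energy of at most exponential growth. By the rapid decay of $u$ we may test its equation
with $\chi w$. Symmetry of $\bA$ then gives
\[
 \ell(w)=\iint\bA\nabla_{t,x}w\cdot\nabla_{t,x}(\chi u)\,dx\,dt .
\]
So $\ell$ vanishes on every exponential solution.

On the other hand, choose $\varphi\in C_c^\infty((3,\infty)\times\Omega)$ with
$\iint u\varphi\ne0$. Let $w\in H^1_0(\R\times\Omega)$ be the Lax--Milgram solution of
$-\dv_{t,x}\bA\nabla_{t,x}w=\varphi$. It is a solution of finite energy on
$(-\infty,3)\times\Omega$, and $\ell(w)=\iint u\varphi\ne0$. \qed

\begin{thebibliography}{99}

\bibitem{Agmon} S.~Agmon, \emph{On the eigenfunctions and on the eigenvalues of general
elliptic boundary value problems}, Comm. Pure Appl. Math. \textbf{15} (1962), 119--147.

\bibitem{AN} S.~Agmon and L.~Nirenberg, \emph{Properties of solutions of ordinary
differential equations in Banach space}, Comm. Pure Appl. Math. \textbf{16} (1963),
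121--239.

\bibitem{Agr11} M.~S.~Agranovich, \emph{Spectral problems in Lipschitz domains} (Russian),
Sovrem. Mat. Fundam. Napravl. \textbf{39} (2011), 11--35.

\bibitem{Agr15} M.~S.~Agranovich, \emph{Spectral problems in Lipschitz domains in
Sobolev-type Banach spaces}, Mem. Differ. Equ. Math. Phys. \textbf{65} (2015), 11--21.

\bibitem{AM} M.~S.~Agranovich and A.~S.~Markus, \emph{On spectral properties of elliptic
pseudo-differential operators far from self-adjoint ones}, Z. Anal. Anwendungen \textbf{8}
(1989), 237--260.

\bibitem{AE} P.~Auscher and M.~Egert, \emph{Mixed boundary value problems on cylindrical
domains}, arXiv:1511.01715.

\bibitem{AH} J.~E.~Avron and I.~W.~Herbst, \emph{Spectral and scattering theory of
Schr\"odinger operators related to the Stark effect}, Comm. Math. Phys. \textbf{52} (1977),
239--254.

\bibitem{DRS} L.~Diening, M.~R\r{u}\v{z}i\v{c}ka and K.~Schumacher, \emph{A decomposition
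technique for John domains}, Ann. Acad. Sci. Fenn. Math. \textbf{35} (2010), 87--114.

\bibitem{DS} N.~Dunford and J.~T.~Schwartz, \emph{Linear Operators, Part II}, Interscience,
1963.

\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution
Equations}, Springer, 2000.

\bibitem{GK} I.~C.~Gohberg and M.~G.~Kre\u{\i}n, \emph{Introduction to the Theory of Linear
Nonselfadjoint Operators}, Amer. Math. Soc., 1969.

\bibitem{Herbst} I.~W.~Herbst, \emph{Dilation analyticity in constant electric field I},
Comm. Math. Phys. \textbf{64} (1979), 279--298.

\bibitem{Hirsch} M.~W.~Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{KLP} S.~Krymskii, A.~Logunov and F.~Pagano, \emph{Eigenfunctions with double
exponential rate of localization}, preprint, 2025.

\bibitem{Lax} P.~D.~Lax, \emph{A Phragm\'en--Lindel\"of theorem in harmonic analysis and
its application to some questions in the theory of elliptic equations}, Comm. Pure Appl.
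Math. \textbf{10} (1957), 361--389.

\bibitem{Moser} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math.
Soc. \textbf{120} (1965), 286--294.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics I},
Academic Press, 1980.

\bibitem{RV} M.~Romney and V.~Vellis, \emph{Bi-Lipschitz embedding of the generalized
Grushin plane in Euclidean spaces}, Math. Res. Lett. \textbf{24} (2017), arXiv:1503.06588.

\bibitem{Seeley} R.~T.~Seeley, \emph{A simple example of spectral pathology for
differential operators}, Comm. Partial Differential Equations \textbf{11} (1986), 595--598.

\bibitem{Wu} J.-M.~Wu, \emph{Geometry of Grushin spaces}, Illinois J. Math. \textbf{59}
(2015), 21--41.

\end{thebibliography}
\end{document}
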